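\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\dO}{{\mathcal O}}
\newcommand{\et}{\text{\rm \'et}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\begin{document}

\title{Normal \'etale contractible varieties with two singular points}
\author{Claude}
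\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 14G17}
\keywords{\'etale homotopy theory, \'etale contractible, normal variety}
\maketitle

\begin{quotation}
\noindent\small {\bf Abstract} --- Over an algebraically closed field $k\neq\overline{\bF}_p$ of characteristic $p>0$, normal \'etale contractible varieties of dimension $d>0$ exist precisely for $d\geq 3$. In each of these dimensions the least possible number of singular points is two.
\end{quotation}

\section{Introduction}

A contractible variety in characteristic $p>0$ has to meet two competing demands. Artin--Schreier theory forbids non-constant regular functions, whereas the vanishing of $\ell$-adic cohomology pushes divisors to the boundary, where they tend to produce such functions. Holschbach, Schmidt and Stix \cite{HSS} showed in this way that the point is the only smooth \'etale contractible variety.

Their result \cite[Theorem~2]{HSS} covers every normal variety that has a big Cartier divisor or has dimension at most $2$. One is led to ask whether normality alone suffices and, if it does not, how far from smooth a counterexample must be.

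\begin{thm}\label{thm:main}
Suppose that $k$ is algebraically closed of characteristic $p>0$ and not algebraic over $\bF_p$, and let $d\geq 1$. A normal \'etale contractible variety of dimension $d$ over $k$ exists if and only if $d\geq 3$. For every $d\geq 3$ there is one with exactly two singular points, and no reduced \'etale contractible variety of dimension $d$ has fewer.
\end{thm}

So the bound on the dimension in \cite{HSS} is optimal, and the big divisor cannot be dispensed with, even for isolated singularities. The existence statement has the following more explicit form.

\begin{thm}\label{thm:exist}
Let $E$ be an elliptic curve over an algebraically closed field $k$ of characteristic $p>0$, and assume that $\Pic^0(E)$ has an element of infinite order. For every $d\geq 3$ there is a connected normal variety $U/k$, birational to $E\times\bP^{d-1}$, such that
\begin{enumerate}
\item $U$ has exactly two singular points,
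\item $\pi_1(U)$ is trivial, and
\item $\rH^i_\et(U,\bF_\ell)=0$ for all $i>0$ and all primes $\ell$, including $\ell=p$.
\end{enumerate}
In particular, $U$ is \'etale contractible.
\end{thm}

The lower bound for the number of singular points comes from a strengthening of \cite[Theorem~2]{HSS} in the opposite direction: in the presence of a big line bundle, normality is superfluous.

\begin{thm}\label{thm:nonexist}
Over any algebraically closed field of characteristic $p>0$, let $U$ be a connected reduced variety with $\rH^1_\et(U,\bF_p)$ finite and $\rH^2_\et(U,\mu_\ell)=0$ for some prime $\ell\neq p$. If some line bundle on $U$ is big on an irreducible component, or if $U$ has at most one singular point, then $U$ is a point.
\end{thm}

Theorem~\ref{thm:main} follows from these two results and the case $d\leq 2$ of \cite[Theorem~2]{HSS}. Indeed, if $k\neq\overline{\bF}_p$, an elliptic curve defined over $\overline{\bF}_p$ has $k$-points that are not defined over $\overline{\bF}_p$, and these have infinite order. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:nonexist} in Section~\ref{sec:big}. We do not decide whether normal examples exist over $\overline{\bF}_p$ itself, see Remark~\ref{rmk:Fp}.

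\smallskip

The construction starts from a vector bundle $V$ over $E$ that has the cohomology of $E$ even with $\bF_p$-coefficients. Collapsing its zero section would give a contractible space. However, the normal bundle has degree $0$, so that the zero section cannot be contracted. One blow-up repairs this, at the cost of a new class in $\rH^2$. We therefore continue to blow up until enough rigid curves have appeared. After five blow-ups, $\rH^2$ has rank six and is detected by six curves. These form two chains, which we contract to the two singular points.

\begin{rmk}
Several earlier constructions and arguments are related to ours.
\begin{enumerate}[label=(\arabic*)]
\item Complete toric threefolds with trivial Picard group are used in \cite[\S2.4]{HSS} to show that the vanishing of $\rH^1$ and $\rH^2$ does not force a normal variety to be a point. Being complete, they are not contractible.
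\item Line bundles of degree $0$ and infinite order are a classical source of non-complete varieties with only constant functions, see \cite{Brion}. Normal surfaces with trivial Picard group are obtained by contracting curves in \cite{Schroeer}.
\item Changing the class of a fibre of a blow-up by letting a later centre meet it is the mechanism of Hironaka's non-projective threefold \cite[Appendix~B, Example~3.4.1]{HartshorneAG}.
\item The argument with three disjoint curves in Proposition~\ref{prop:covers} is adapted from Totaro \cite{Totaro} and from Bogomolov, Pirutka and Silberstein \cite{BPS}.
\end{enumerate}
\end{rmk}

\subsection*{Notation}
From now on $k$ is algebraically closed of characteristic $p>0$. Varieties are separated $k$-schemes of finite type, and points are closed unless we say otherwise. A connected variety is \'etale contractible if all its \'etale homotopy groups in the sense of \cite{AM} vanish. A cover is a finite \'etale morphism. It is split if it is a disjoint union of copies of the base. A line bundle on an integral variety is big if finitely many sections of a positive power define a generically finite rational map.

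\section{Vector bundles over an elliptic curve}\label{sec:bundle}

We fix an elliptic curve $E/k$ with origin $o$ and a line bundle $P\in\Pic^0(E)$ of infinite order. For $n\geq1$ put
\[
\cE_n=P\oplus P^{2}\oplus\dots\oplus P^{n},\qquad
\rho\colon V_n=\Spec_E(\Sym\cE_n)\to E,
\]
where exponents denote tensor powers. We identify $E$ with the zero section of $V_n$.

\subsection{Cohomology and covers}

\begin{lem}\label{lem:cohV}
For every prime $\ell$, including $p$, restriction $\rH^*_\et(V_n,\bF_\ell)\to\rH^*_\et(E,\bF_\ell)$ is an isomorphism with inverse $\rho^*$.
\end{lem}
\begin{proof}
For $\ell\neq p$ this is homotopy invariance. For $j>0$ the bundle $\Sym^j\cE_n$ is a sum of non-trivial line bundles of degree $0$, and so has no cohomology. Hence $\rho^*\colon\rH^*(E,\dO_E)\to\rH^*(V_n,\dO_{V_n})$ is bijective. The Artin--Schreier sequence gives the case $\ell=p$.
\end{proof}

\begin{prop}\label{prop:covers}
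A connected Galois cover $V'\to V_n$ that is split over $E$ has degree $1$.
\end{prop}
\begin{proof}
\textit{Step 1:} Let $n=1$. Degree $2$ is excluded by Lemma~\ref{lem:cohV}, so suppose that the degree is at least $3$. Choose a smooth projective surface $S$ containing $V'$ as a dense open. The map $V'\to E$ extends to $S$. It has three disjoint sections $E_1,E_2,E_3$ lying over the zero section, each with normal bundle $P^{-1}$. Thus $E_i\cdot E_j=0$ for all $i,j$. If $F$ is a fibre of $S\to E$, then $E_i-E_j$ has square $0$ and is orthogonal to $F+E_1$, which has square $2$. By the Hodge index theorem the $E_i$ are numerically equivalent.

Let $\alpha\colon S\to A$ be the Albanese map. A multiple of $E_1-E_2$ is algebraically trivial, so
\[
\dO_S(\nu E_1-\nu E_2)\simeq\alpha^*M
\]
for some $\nu\geq1$ and $M\in\Pic^0(A)$. As $S\to E$ factors through $\alpha$, the image $\alpha(E_3)$ is a translate of an elliptic curve $B\subseteq A$. The pull back of an ample divisor on $A/B$ has degree $0$ on $E_3$, hence also on $E_1$. So $\alpha(E_1)$ lies in a translate of $B$ too.

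Now $\alpha^*M$ is trivial on $E_3$. Taking norms shows that $M$ is torsion on $\alpha(E_3)$. Being translation invariant, $M$ is torsion on every translate of $B$. Therefore $\alpha^*M|_{E_1}\simeq P^{-\nu}$ is torsion, a contradiction.

\smallskip
\textit{Step 2:} For general $n$, let $s_1,\dots,s_n$ be coordinates on $\bA^n$. Multiplication by $s_i$ on the summand $P^i$ defines a map $\cE_n\to(\Sym P)[s_1,\dots,s_n]$, and so a morphism
\[
V_1\times\bA^n\to V_n,\qquad\text{locally }(x,s_1,\dots,s_n)\mapsto(s_1x,s_2x^2,\dots,s_nx^n).
\]
The pull back of $V'$ is split over $E\times\bA^n$. Let $K=k(s_1,\dots,s_n)$. By Step~1, applied over $\overline K$ to each connected component, the pull back is split over $V_{1,\overline K}$. Each sheet contains exactly one point above $o\in E\subset V_1$, and these points are $K$-rational. Hence the sheets are defined over $K$. It follows that $V'$ splits over the function field of $V_1\times\bA^n$. This field is the purely transcendental extension $k(V_n)(x)$ of $k(V_n)$, so the degree is $1$.
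\end{proof}

\subsection{Making the zero section contractible}\label{sec:first}

Fix $d\geq3$ and write
\[
r=d-2\geq 1,\qquad \cE=\cE_{d-1},\qquad V=V_{d-1}.
\]
Let $t$ be a uniformiser at $o$, let $e_i$ be a generator of $P^i$ at $o$, and put $y=e_1+\dots+e_{d-1}$. In the fibre $D_0=\rho^{-1}(o)$, the equation $y=0$ defines a hyperplane $\Gamma_1\simeq\bA^r$. Let $X_1\to V$ be the blow-up of $\Gamma_1$, with exceptional divisor $D_1$.

The complement $X_1^\circ\subset X_1$ of the strict transform of $D_0$ is obtained from $V$ by adjoining $y/t$ near $D_0$. In other words,
\[
X_1^\circ=\Spec_E(\Sym\cE'),
\]
where $\cE'\supset\cE$ agrees with $\cE$ away from $o$ and has stalk $\cE_o+\dO_{E,o}\cdot y/t$ at $o$. The strict transform of $E$ is the zero section of $X_1^\circ$. It meets $D_1$ transversally in one point. We write $E$ for this curve and for its later strict transforms.

\begin{lem}\label{lem:cone}
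There is a projective morphism $X_1^\circ\to W$ to an affine variety which maps $E$ to a point $w$ and induces an isomorphism $X_1^\circ\setminus E\simeq W\setminus\{w\}$.
\end{lem}
\begin{proof}
A vector bundle on an elliptic curve is ample if all its non-zero quotient bundles have positive degree \cite[Theorem~1.3]{HartshorneCurves}. Let $Q$ be such a quotient of $\cE'$, and let $Q_0\subseteq Q$ be the image of $\cE$. As $\cE$ is semistable, we have $\deg Q\geq\deg Q_0\geq0$. Suppose that $\deg Q=0$. Then $Q=Q_0$ is a quotient of $\cE$ in the abelian category of semistable bundles of degree $0$, in which $\cE$ is semisimple. So $Q$ maps onto some $P^i$. The $P^j$ are pairwise non-isomorphic, so the resulting map $\cE'\to P^i$ restricts on $\cE$ to a non-zero multiple of the projection. This is impossible, because the projection sends $y/t$ to $e_i/t$. Hence $\cE'$ is ample.

Let $W=\Spec\bigoplus_{j\geq0}\rH^0(E,\Sym^j\cE')$ be the affine cone over $(\bP(\cE'),\dO(1))$, with vertex $w$. The natural map $X_1^\circ\to W$ sends $E$ to $w$. It identifies $X_1^\circ\setminus E$ with $W\setminus\{w\}$, both being the $\bG_m$-torsor attached to $\dO(1)$. Since $\Sym^j\cE'$ is globally generated for large $j$, the map $X_1^\circ\to E\times W$ is finite. So $X_1^\circ\to W$ is projective.
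\end{proof}

\section{Two chains of curves}\label{sec:chains}

\subsection{An auxiliary polynomial}

Choose $\zeta\in\bF_{p^2}\setminus\{0,1\}$ and an integer $m\geq r+2$ with $m\equiv1\bmod p(p^2-1)$. Let $\tau,\sigma_2,\dots,\sigma_r$ be the coordinates of $\bA^r$, and define
\[
\varphi\colon\bA^r\to\bA^r,\qquad(\tau,\sigma_2,\dots,\sigma_r)\mapsto(\tau^m,\sigma_2,\dots,\sigma_r).
\]
This map is finite flat of degree $m$, and \'etale over $\{\tau\neq0\}$. It fixes the two points
\[
a=(1,0,\dots,0),\qquad b=(\zeta,0,\dots,0).
\]
We write $\varphi^{-j}$ for the preimage under the $j$-th iterate. To a polynomial $G$ on $\bA^r$ we attach
\[
f=G^m-\tau,\qquad c(\xi)=\#\{\eta\in\varphi^{-1}(\xi)\ :\ f(\eta)=0\}\quad\text{for }\xi\in\bA^r.
\]

\begin{lem}\label{lem:G}
The polynomial $G$ can be chosen such that
\begin{enumerate}
\item $G(a)=G(b)=0$,
\item $c(a)=r+1$ and $c(b)=r$, and
\item for $z\in\{a,b\}$, the finite set $\varphi^{-2}(z)$ has an open neighbourhood $N_z\subseteq\{\tau\neq0\}$ with $c(\xi)<c(z)$ for all $\xi\in N_z\setminus\{z\}$.
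\end{enumerate}
\end{lem}
\begin{proof}
Note that $z\in\varphi^{-1}(z)\subset\varphi^{-2}(z)\subset\varphi^{-3}(z)$. As $m\geq r+2$, we can choose sets $S_z\subseteq\varphi^{-1}(z)\setminus\{z\}$ with $\#S_a=r+1$ and $\#S_b=r$. The values and differentials of a polynomial can be prescribed freely on the finite set $\varphi^{-3}(\{a,b\})$. At the points of this set outside $S_a\cup S_b$ we prescribe $G=0$, so that $f\neq0$ there. At $\eta\in S_z$ we let $G(\eta)$ be an $m$-th root of $\tau(\eta)$. This gives (i) and (ii). Moreover
\[
df=mG^{m-1}dG-d\tau
\]
can be given any value at $\eta\in S_z$. The \'etale map $\varphi$ identifies the cotangent spaces at these points with the one at $z$. Since $\#S_z\geq r$, we can arrange that the $df(\eta)$, $\eta\in S_z$, span it.

If $\xi\in\varphi^{-2}(z)\setminus\{z\}$, then $\xi$ lies outside the closed set $\varphi(\{f=0\})$, and $c$ vanishes near $\xi$. Over an \'etale neighbourhood of $z$ the map $\varphi$ splits, and $f$ becomes a family of functions $f_\eta$ indexed by $\eta\in\varphi^{-1}(z)$. After shrinking, the $f_\eta$ with $\eta\notin S_z$ are units. By the choice of differentials we may also assume that the marked point is the only common zero of the $f_\eta$ with $\eta\in S_z$. The image of this neighbourhood is open, and its points $\xi\neq z$ satisfy $c(\xi)<\#S_z=c(z)$.
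\end{proof}

We fix such a $G$ and consider the map
\[
\iota\colon\bA^r\to\bA^r\times\bP^1,\qquad
\eta\mapsto\big(\varphi(\eta),\ \tau(\eta)-G(\varphi(\eta))\big).
\]
If $u$ is the affine coordinate on $\bP^1$, then $\iota$ is an isomorphism onto the hypersurface $(u+G)^m=\tau$ in $\bA^r\times\bA^1$. This hypersurface is finite over $\bA^r$, hence closed in $\bA^r\times\bP^1$. It meets $\bA^r\times\{0\}$ in the zero scheme of $f$. Note that $\iota(a)=(a,1)$ and $\iota(b)=(b,\zeta)$.

\subsection{A tower of blow-ups}

We extend $X_1\to V$ to a tower
\[
\pi\colon X=X_5\to X_4\to X_3\to X_2\to X_1\to X_0=V.
\]
Here $X_i\to X_{i-1}$ is the blow-up of a divisor $\Gamma_i\subset D_{i-1}$ that comes with an identification $\Gamma_i=\bA^r$, and $D_i\subset X_i$ is the exceptional divisor. To start, identify $\Gamma_1$ with $\bA^r$ so that $E\cap\Gamma_1=\{a\}$.

Suppose that $\Gamma_i$ has been defined. Its conormal bundle in $X_{i-1}$ is an extension of line bundles, given by $\Gamma_i\subset D_{i-1}\subset X_{i-1}$. On $\bA^r$ these line bundles are trivial and the extension splits. So we can choose a trivialisation
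\begin{equation}\label{eq:triv}
D_i=\Gamma_i\times\bP^1=\bA^r\times\bP^1
\end{equation}
in which the strict transform of $D_{i-1}$ cuts out $\Gamma_i\times\{0\}$. For $i\leq4$ we let $\Gamma_{i+1}\subset D_i$ be the image of $\iota$, identified with $\bA^r$ by $\iota$. Then the projection $\Gamma_{i+1}\to\Gamma_i$ is $\varphi$.

For $i=1,2$ we first adjust \eqref{eq:triv} by an automorphism of $\bP^1$ fixing $0$, so that
\begin{equation}\label{eq:E}
E\cap D_1=\{(a,1)\}\ \text{ in }X_1,\qquad E\cap D_2=\{(a,\infty)\}\ \text{ in }X_2 .
\end{equation}
This is possible: in both cases $E$ meets $D_{i-1}$ only in the point $a\in\Gamma_i$, and does so transversally. Its strict transform therefore misses that of $D_{i-1}$ and meets $D_i$ transversally. By \eqref{eq:E}, the curve $E$ misses $\Gamma_3$.

The variety $X$ is smooth and quasi-projective of dimension $d$. All later centres map into $\Gamma_{i+1}$, so $X\to X_i$ is an isomorphism over $X_i\setminus\Gamma_{i+1}$. We write $\rho$ also for the composite $X\to E$, and $\Delta_j$ for the pull back of the divisor $D_j$ to $X$.

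For $1\leq i\leq5$ and $\xi\in\bA^r$, the fibre $\{\xi\}\times\bP^1\subset D_i$ is not contained in the next centre, which is affine. Let $C_i(\xi)\simeq\bP^1$ denote this fibre and its strict transforms. The $C_i(\xi)$ are precisely the complete integral curves contracted by $\pi$. Each fibre of $\pi$ contains only finitely many of them, and so has dimension at most $1$.

\begin{lem}\label{lem:numbers}
The numbers $n_{ij}(\xi)=\Delta_j\cdot C_i(\xi)$ satisfy
\begin{enumerate}
\item $n_{ij}(\xi)=0$ for $j<i$, and $n_{ii}(\xi)=-1$,
\item $m=n_{i,i+1}(\xi)\geq n_{i,i+2}(\xi)\geq\dots\geq n_{i5}(\xi)\geq0$ for $i\leq 4$,
\item $n_{i,i+2}(\xi)=c(\xi)$ if $i\leq3$ and $\tau(\xi)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) follows from the projection formula. For $j>i$, the number $n_{ij}(\xi)$ is the length of $C_i(\xi)\cap D_j$ in $X_j$, which equals the length of $C_i(\xi)\cap\Gamma_j$ in $X_{j-1}$. For $j=i+1$ this is $\deg\varphi=m$, and the inequalities follow from $\Gamma_{j+1}\subset D_j$.

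In $X_{i+1}$ the curve $C_i(\xi)$ lies on the strict transform of $D_i$. Hence it meets $D_{i+1}$ in the scheme $\varphi^{-1}(\xi)\times\{0\}$, which is reduced if $\tau(\xi)\neq0$. A point $(\eta,0)$ lies on $\Gamma_{i+2}$ exactly when $f(\eta)=0$. This proves (iii).
\end{proof}

The curves in $X$ that we are going to contract are
\[
Z_a=E\cup C_2(a)\cup C_3(a),\qquad Z_b=C_1(b)\cup C_2(b)\cup C_3(b).
\]
They are disjoint, because $\pi(Z_a)$ is the zero section and $\pi(Z_b)$ is the point $b\in\Gamma_1$. Each of them is a chain: consecutive components meet transversally in one point, and the outer components are disjoint. Indeed, for $z\in\{a,b\}$ and $i\leq2$, the curves $C_i(z)$ and $C_{i+1}(z)$ meet in $X_{i+1}$ transversally in the single point $(z,0)\in D_{i+1}$. This point is not on $\Gamma_{i+2}$, since $f(z)\neq0$. In the same way $E$ and $C_2(a)$ meet in $(a,\infty)\notin\Gamma_3$. Finally, $C_3(z)$ maps to the point $(z,\tau(z))\in D_2$, which lies neither on $C_1(z)$ nor on $E$.

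\begin{prop}\label{prop:restriction}
For all $i>0$ and all primes $\ell$, restriction is an isomorphism
\[
\rH^i_\et(X,\bF_\ell)\xrightarrow{\ \sim\ }\rH^i_\et(Z_a,\bF_\ell)\oplus\rH^i_\et(Z_b,\bF_\ell).
\]
\end{prop}
\begin{proof}
By Mayer--Vietoris, the target is the sum of the groups $\rH^i_\et$ of the six components.

Let $\ell=p$. Then $\bP^1$ has no higher cohomology, so the target is $\rH^i_\et(E,\bF_p)$. For the same reason, and by proper base change, the blow-ups do not change the cohomology. Lemma~\ref{lem:cohV} gives the claim.

Let $\ell\neq p$, and identify $\mu_\ell$ with $\bF_\ell$. The only higher direct image of $\bF_\ell$ under $X_j\to X_{j-1}$ is in degree $2$. It is the constant sheaf on $\Gamma_j=\bA^r$ generated by the class of $D_j$. Together with Lemma~\ref{lem:cohV} this yields
\[
\rH^*_\et(X,\bF_\ell)=\rho^*\rH^*_\et(E,\bF_\ell)\oplus\bigoplus_{j=1}^5\bF_\ell\cdot[\Delta_j].
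\]
In positive degrees the first summand restricts isomorphically to $E$, and trivially to the five rational components. It remains to see that the matrix of degrees of $\Delta_1,\dots,\Delta_5$ on these components is invertible modulo $\ell$. By Lemmas~\ref{lem:G} and~\ref{lem:numbers} it reads
\begin{equation}\label{eq:matrix}
\begin{array}{c|ccccc}
 &\Delta_1&\Delta_2&\Delta_3&\Delta_4&\Delta_5\\ \hline
C_1(b)&-1&m&r&*&*\\
C_2(b)&0&-1&m&r&*\\
C_3(b)&0&0&-1&m&r\\
C_2(a)&0&-1&m&r+1&*\\
C_3(a)&0&0&-1&m&r+1
\end{array}
\end{equation}
Subtract the second row from the fourth and the third from the fifth. The result is upper triangular with diagonal $(-1,-1,-1,1,1)$, so the determinant is $-1$.
\end{proof}

\subsection{Contracting the chains}

We have to contract $Z_a$ and $Z_b$ within the category of schemes. For this we use the following consequence of theorems of Keel and of Cascini and Tanaka.

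\begin{lem}\label{lem:criterion}
Let $g\colon T\to Y$ be a projective morphism of varieties with fibres of dimension at most $1$, where $T$ is normal and connected of dimension at least $2$. Let $Z$ be a connected reduced closed curve in a fibre $g^{-1}(y_0)$. Suppose that a line bundle $L$ on $T$ is trivial on $Z$, and has positive degree on every complete integral curve that is contracted by $g$ and not contained in $Z$. Then there is a projective morphism $T\to T'$ onto a normal variety which maps $Z$ to a point $x$ and induces an isomorphism $T\setminus Z\simeq T'\setminus\{x\}$.
\end{lem}
\begin{proof}
The bundle $L$ is ample on all closed fibres over $Y\setminus\{y_0\}$. By openness of ampleness \cite[Th\'eor\`eme~4.7.1]{EGA3}, it is also ample on the fibres over non-closed points.

By \cite[Theorem~0.2]{Keel}, a nef line bundle on a projective scheme in characteristic $p$ is semi-ample if it is so on its exceptional locus, the reduced union of the positive-dimensional subvarieties on which it is not big. On $g^{-1}(y_0)$ the bundle $L$ is nef with exceptional locus $Z$, so it is semi-ample there.

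By \cite[Theorem~1.1]{CT}, for a projective morphism of noetherian $\bF_p$-schemes, a line bundle that is semi-ample on the fibres over all scheme points is relatively semi-ample. Let $T\to T'$ be the Stein factorisation of the $Y$-morphism defined by a suitable power of $L$. Then $T'$ is normal, the fibres are connected, and the contracted curves are exactly the components of $Z$. Zariski's main theorem finishes the proof.
\end{proof}

\begin{lem}\label{lem:L}
For $z\in\{a,b\}$ there is a line bundle $L_z$ on $X$, trivial on $E$, such that
\begin{enumerate}
\item $L_z\cdot C_i(z)=0$ for $i\leq3$,
\item $L_z\cdot C_i(\xi)>0$ for $i\leq3$ and $\xi\in N_z\setminus\{z\}$,
\item $L_z\cdot C_i(\xi)=1$ for $i=4,5$ and all $\xi$.
\end{enumerate}
In particular, $L_z$ is trivial on the chain $Z_z$.
\end{lem}
\begin{proof}
Put $\lambda_5=1$ and $\lambda_4=m+1$, and define
\[
\lambda_i=\sum_{j>i}n_{ij}(z)\lambda_j\qquad\text{for }i=3,2,1.
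\]
By Lemma~\ref{lem:numbers} we have $\lambda_i\geq m\lambda_{i+1}>0$ for $i\leq 4$. The bundle $L=\dO_X(-\sum_j\lambda_j\Delta_j)$ has degree $\lambda_i-\sum_{j>i}n_{ij}(\xi)\lambda_j$ on $C_i(\xi)$, so it satisfies (i) and (iii).

Let $i\leq3$ and $\xi\in N_z\setminus\{z\}$. Then $c(\xi)\leq c(z)-1\leq r$. Hence $n_{ij}(\xi)\leq r$ for $j\geq i+2$, and
\[
L\cdot C_i(\xi)=\sum_{j\geq i+2}\big(n_{ij}(z)-n_{ij}(\xi)\big)\lambda_j
\ \geq\ \lambda_{i+2}-r\sum_{j\geq i+3}\lambda_j
\ \geq\ \lambda_{i+2}\Big(1-\frac{r}{m-1}\Big)>0 .
\]
The bundle $L_z=L\otimes\rho^*(L|_E)^{-1}$ has the same degrees on all $C_i(\xi)$ and is trivial on $E$. Finally, a line bundle on a chain is trivial if it is trivial on each component.
\end{proof}

\begin{prop}\label{prop:contraction}
There is a proper morphism $q\colon X\to U$ onto a normal variety which maps $Z_a$ and $Z_b$ to distinct points $x_a$ and $x_b$, and induces an isomorphism $X\setminus(Z_a\cup Z_b)\simeq U\setminus\{x_a,x_b\}$.
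\end{prop}
\begin{proof}
\textit{Step 1:} We contract $Z_b$ over $V$. The maps $\Gamma_i\to V$ are finite. For $i\leq3$ the preimage in $\Gamma_i$ of $b\in\Gamma_1$ is contained in $\varphi^{-2}(b)\subset N_b$. Remove from $V$ the zero section and the images of $\Gamma_i\setminus N_b$ for $i=1,2,3$. What remains is an open neighbourhood $Y_b$ of $b$. The open set $T_b=\pi^{-1}(Y_b)$ contains $Z_b$ and misses $Z_a$. By Lemma~\ref{lem:L}, we can apply Lemma~\ref{lem:criterion} to $T_b\to Y_b$ and $L_b$. We get a contraction $T_b\to T_b'$ of $Z_b$.

\smallskip
\textit{Step 2:} We contract $Z_a$ over the cone $W$ of Lemma~\ref{lem:cone}. Let $X^\circ\subset X$ be the preimage of $X_1^\circ$. The map $g\colon X^\circ\to W$ is projective and sends $Z_a$ to $w$. The complete integral curves that it contracts are $E$ and those $C_i(\xi)$ with $i\geq2$ that lie in $X^\circ$. Its fibres have dimension at most $1$.

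Consider the closed subset of $X_1$ formed by $C_1(b)$ and the images of $\Gamma_i\setminus N_a$ for $i=2,3$. It misses $E$, because $E$ meets $D_1$ only in the point $a\in\Gamma_2$. Its intersection with $X_1^\circ$ therefore has a closed image in $W$ that avoids $w$. Let $Y_a$ be the complement of this image. The open set $T_a=g^{-1}(Y_a)$ contains $Z_a$ and misses $Z_b$. Lemma~\ref{lem:criterion}, applied to $T_a\to Y_a$ and $L_a$, gives a contraction $T_a\to T_a'$ of $Z_a$.

\smallskip
\textit{Step 3:} Glue $T_a'$ and $T_b'$ to $X\setminus(Z_a\cup Z_b)$ along $T_a\setminus Z_a$ and $T_b\setminus Z_b$. We obtain a normal $k$-scheme $U$ of finite type and a surjection $q\colon X\to U$. It is proper, since it is so over each of the three open pieces. The diagonal of $U$ is the image of the diagonal of $X$ under the closed map $q\times q$. Hence $U$ is separated.
\end{proof}

\subsection{The homotopy type}\label{sec:proof}

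\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $q\colon X\to U$ be as in Proposition~\ref{prop:contraction}. The variety $U$ is normal and connected. It is birational to $V$, and hence to $E\times\bP^{d-1}$.

\smallskip
\textit{Step 1:} Outside $x_a$ and $x_b$ the variety $U$ is smooth. The exceptional locus of a proper birational morphism to a smooth variety has pure codimension $1$. As $Z_a$ and $Z_b$ are curves and $d\geq3$, both points are singular.

\smallskip
\textit{Step 2:} Let $U'\to U$ be a connected Galois cover. Since $U$ and $X$ are normal and birational, its pull back $X'\to X$ is connected. The map $\pi$ is an isomorphism over $V\setminus\Gamma_1$, and $\Gamma_1$ has codimension $2$. By purity of the branch locus, $X'$ is the pull back of a connected Galois cover $V'\to V$. Now $q(E)$ is a point, so $X'$ is split over $E$. Thus $V'$ is split over the zero section, and the degree is $1$ by Proposition~\ref{prop:covers}. So $\pi_1(U)$ is trivial.

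\smallskip
\textit{Step 3:} Let $\ell$ be any prime. By proper base change we have $q_*\bF_\ell=\bF_\ell$, and for $i>0$ the sheaf $\R^iq_*\bF_\ell$ is supported on $\{x_a,x_b\}$ with stalk $\rH^i_\et(Z_z,\bF_\ell)$ at $x_z$. With $Z=Z_a\sqcup Z_b$, this gives a long exact sequence
\[
0\to\rH^1_\et(U,\bF_\ell)\to\rH^1_\et(X,\bF_\ell)\to\rH^1_\et(Z,\bF_\ell)\to\rH^2_\et(U,\bF_\ell)\to\rH^2_\et(X,\bF_\ell)\to\cdots.
\]
Proposition~\ref{prop:restriction} shows that $\rH^i_\et(U,\bF_\ell)=0$ for all $i>0$.

\smallskip
\textit{Step 4:} By Step~2, every finite local system on $U$ is constant. By Step~3 and d\'evissage, it has no higher cohomology. The Whitehead theorem \cite[Theorem~4.3]{AM} then shows that the profinite completion of the \'etale homotopy type of $U$ has trivial homotopy groups. The homotopy type of a connected normal variety is already profinite \cite[Theorem~11.1]{AM}. Hence $U$ is \'etale contractible.
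\end{proof}

\section{Varieties with a big line bundle}\label{sec:big}

It remains to prove Theorem~\ref{thm:nonexist}. Step~2 below is the alteration argument of \cite[Proposition~6]{HSS}. The additional observation is that it produces enough functions to find one in the conductor ideal.

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
Suppose that $U$ is not a point. Then all its irreducible components have positive dimension. On a connected reduced variety with finite $\rH^1_\et(U,\bF_p)$, all regular functions are constant \cite[Proposition~5]{HSS}. We will construct a non-constant one.

\smallskip
\textit{Step 1:} Assume that $U$ has at most one singular point. If there is one, it lies on every component, because $U$ is connected. So $U$ has a dense affine open $A$ containing the singular locus. The complement of $A$ has pure codimension $1$ and lies in the smooth locus, so it is a Cartier divisor $D$, possibly empty. Every function on $A$ extends to a section of $\dO_U(nD)$ for large $n$. Thus $\dO_U(D)$ is big on every component. In both cases of the theorem we therefore have a line bundle $L$ on $U$ that is big on some component $T$.

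\smallskip
\textit{Step 2:} By \cite[Theorem~4.1]{deJong} there is an alteration $h\colon\tilde T\to T$ such that $\tilde T$ is the complement of a divisor in a smooth connected projective variety $\bar T$. The Kummer sequence shows that $\Pic(U)$ is $\ell$-divisible. The cokernel of $\Pic^0(\bar T)\to\Pic(\tilde T)$ is a quotient of the N\'eron--Severi group, hence finitely generated. So the image of $\Pic(U)$ in this cokernel is finite.

Extend $h^*L$ to $\bar T$. After adding a large multiple of the boundary, the extension is big. By the finiteness just shown, a positive power of it is algebraically equivalent to a divisor $B$ with support in $\bar T\setminus\tilde T$. Bigness is a numerical property, so $B$ is big.

\smallskip
\textit{Step 3:} Let $Z\subsetneq T$ be a non-empty closed subset that contains all points of $T$ at which $U$ is not normal. Choose an effective divisor $H$ on $\bar T$ containing $h^{-1}(Z)$. By Kodaira's lemma, $\dO_{\bar T}(nB-H)$ has a non-zero section for some $n>0$. It gives a non-zero regular function $s$ on $\tilde T$ that vanishes on $h^{-1}(Z)$.

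The map $h$ factors through the normalisation $T^\nu$ of $T$. As $h$ is proper, the minimal polynomial of $s$ over $k(T)$ has coefficients in $\rH^0(T^\nu,\dO_{T^\nu})$. Its constant term $s_0$ is non-zero and is a multiple of $s$ on $\tilde T$. Hence $s_0$ vanishes on the preimage of $Z$ in $T^\nu$.

Extend $s_0$ by zero to the other components of the normalisation of $U$. It then vanishes on the zero set of the conductor ideal. Some power of $s_0$ therefore lies in the conductor, and so is a regular function on $U$. This function is non-zero and vanishes on $Z$, so it is not constant.
\end{proof}

\begin{rmk}
In accordance with Theorem~\ref{thm:nonexist}, the varieties constructed for Theorem~\ref{thm:exist} have $\Pic(U)=0$. Indeed, $\Pic(X)$ is generated by $\rho^*\Pic(E)$ and the $\Delta_j$. By \eqref{eq:matrix}, a line bundle on $X$ that is trivial on $Z_a\cup Z_b$ is trivial. Moreover $q^*$ is injective on $\Pic(U)$, because $q_*\dO_X=\dO_U$.
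\end{rmk}

\begin{rmk}\label{rmk:Fp}
The assumption $k\neq\overline{\bF}_p$ serves only to provide the line bundle $P$, but our construction cannot do without it. If $P$ has finite order, then $V$ carries non-constant regular functions, and these descend to $U$. Over $\overline{\bF}_p$, a normal \'etale contractible variety other than the point must still have dimension at least $3$ and at least two singular points. We do not know whether one exists.
\end{rmk}

\end{document}
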